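\documentclass[oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Ssyn}{\mathbf{S}_{\mathrm{syn}}}
\newcommand{\Tev}{\mathbf{T}_{\mathrm{ev}}}
\newcommand{\Lev}{L_{\mathrm{ev}}}
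\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SpT}{\mathrm{Sp}^{\mathrm{B}\mathbf{T}}}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}

\title{On the monoidality of the synthetic Tate filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the synthetic Tate filtration is lax $\bE_2$-monoidal, as conjectured by Annala and Pstr\k{a}gowski. The other half of their conjecture, that the circle-equivariant perfect even filtration is lax symmetric monoidal, turns out to be false, and we construct a variant for which it holds. We then find the exact degree of commutativity of the Tate filtration with coefficients in any $\bE_\infty$-ring $R$ and modulo any power $\tau^r$: it is lax symmetric monoidal if $r!$ is invertible in $R$, and otherwise it is not lax $\bE_3$-monoidal.
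\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\bT$ be the circle group, acting on $\bC$ by scalars, and let $L := \bS^{-\bC}$. The map $a\colon L\to\bS$ dual to the inclusion of the origin arranges the tensor powers $L^q$, $q\in\bZ$, into a filtered object $L^*$ of $\SpT$. The \emph{cellular Tate filtration} of a spectrum $X$ with $\bT$-action is
\[
F_T^*(X^{t\bT}) := (L^*\otimes X)^{h\bT}.
\]
Its multiplicative properties were pointed out by Bhatt and Lurie \cite[6.1.8]{BL}. Following an argument of Lurie, Annala and Pstr\k{a}gowski proved that it is lax $\bE_2$-monoidal \cite[Theorem 1.1]{AP}.

The HKR and motivic filtrations on (topological) Hochschild homology carry more structure than a $\bT$-action: they are modules in synthetic spectra over the \emph{even circle} $\Tev$ \cite{Rak,AR,HM}. The perfect even filtration of \cite{Pst} defines a functor
\[
\Phi := \fil_{\mathrm{pev},\bS[\bT]}\colon \SpT\to\Mod_{\Tev}(\Syn).
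\]
Writing $\Lev^*:=\Phi(L^*)$, the \emph{synthetic Tate filtration} of a $\Tev$-module $X$ is defined in \cite[Definition 6.10]{AP}, following \cite{AR}, as
\[
F_T^*(X^{t\Tev}) := (\Lev^*\otimes X)^{\Tev}.
\]
In \cite[Conjecture 6.12]{AP} it is conjectured that, for the tensor products given by the diagonal action,
\begin{enumerate}
\item $\Phi$ can be made lax symmetric monoidal,
\item the synthetic Tate filtration can be made lax $\bE_2$-monoidal.
\end{enumerate}
In this paper we settle both parts. The second one is true.

\begin{theorem}[\ref{thm:E2}, \ref{prop:colimit}]\label{thm:A}
The synthetic Tate filtration $\Mod_{\Tev}(\Syn)\to\Fil(\Syn)$ can be made lax $\bE_2$-monoidal, compatibly with the lax symmetric monoidal structures on $(-)^{\Tev}$ and $(-)^{t\Tev}$. Moreover, for every $1\le n\le\infty$, inverting $\tau$ is an equivalence between the spaces of $\bE_n$-algebra structures on $\Lev^*$ and on $L^*$.
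\end{theorem}

On constant filtered objects, this structure restricts to the one of \cite[Theorem 1.1]{AP}, which is an input to our proof. The first part of the conjecture is false, but it can be repaired by a change of at most one filtration degree.

\begin{theorem}[\ref{thm:counter}, \ref{thm:Psi}]\label{thm:B}
The functor $\Phi$ admits no lax monoidal structure. However, there is a fully faithful, lax symmetric monoidal functor $\Psi\colon\SpT\to\Mod_{\Tev}(\Syn)$, together with natural maps
\[
\Phi(X)(-1)\to\Psi(X)\to\Phi(X)
\]
whose composite is $\tau$. The second map is an equivalence whenever $\MU_*X$ is concentrated in even degrees.
\end{theorem}

This confirms the looser expectation, expressed in the introduction to \cite{AP}, that some variant of $\Phi$ is lax symmetric monoidal.

It remains to ask when $\bE_2$ can be improved. For the ordinary filtration, an $\bE_3$-structure is obstructed over $\mathbf{F}_2$, and so over $\bZ$ and $\bS$ \cite[Warning 6.1.8]{BL}, \cite[Warning 3.5]{AP}, while over $\bQ$ there is a lax symmetric monoidal structure due to Bals \cite[Lemma B.10]{Bals}. We answer the question for all $\bE_\infty$-rings of coefficients and at every order in $\tau$. Below, $\nu R$ is the synthetic analogue of $R$, and $\nu R/\tau^\infty$ means $\nu R$.

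\begin{theorem}[\ref{thm:range}]\label{thm:C}
Let $R$ be an $\bE_\infty$-ring and let $1\le r\le\infty$. For the synthetic Tate filtration on $\nu R/\tau^r$-modules with $\Tev$-action, the following are equivalent:
\begin{enumerate}
\item it can be made lax $\bE_3$-monoidal,
\item it can be made lax symmetric monoidal,
\item every prime $p\le r$ is invertible in $\pi_0R$.
\end{enumerate}
For the cellular Tate filtration on $R$-modules with $\bT$-action, each of $(1)$ and $(2)$ holds if and only if $R$ is rational.
\end{theorem}

Thus the answer is always either $\bE_2$ or $\bE_\infty$. Over the $p$-local sphere, for example, the filtration is lax symmetric monoidal modulo $\tau^{p-1}$ and is not lax $\bE_3$-monoidal modulo $\tau^p$. The case $r=1$ should be compared with Raksit's multiplicative brutal filtration \cite[\S1.1]{Rak}, and the exponent $p-1$ with the Witt vector description of the filtered circle in \cite{MRT}.

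As an application of Theorem \ref{thm:A}, we show in Theorem \ref{thm:HKR} that the equivalence of \cite{AP} between the Bhatt--Lurie and Raksit bifiltrations on periodic cyclic homology is one of $\bE_2$-algebras.

\subsection{Sketch of the arguments}

The synthetic analogue of a spectrum is the connective cover of its constant filtration \cite{Pst23}. There are two ways to extend this description to $\Tev$-modules. One can take the t-structure generated by the free modules, which gives $\Phi$, or one can test connectivity on underlying synthetic spectra, which gives $\Psi$. Since $\Tev$ is only $(-1)$-connective, the two differ, and it is the second which is visibly compatible with the diagonal tensor product. They give the same answer on representation spheres, and this proves Theorem \ref{thm:A}.

For Theorem \ref{thm:C}, we compare $\Lev^*$ with the free filtered commutative algebra on the map $a$. The difference is governed by the homology of symmetric groups, whose $p$-torsion starts in degree $2p-3$, while reduction modulo $\tau^r$ is truncation above degree $2r-2$. In the other direction, an $\bE_3$-structure forces the vanishing of an Euler class on the space of configurations of $p$ points in $\mathbf{R}^3$. This space has dimension $2p-2$, so the class survives the truncation when $p\le r$.

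\subsection{Conventions}

Filtrations are decreasing, and $\Fil(\cD):=\Fun(\bZ^\op,\cD)$ carries Day convolution. An $\bE_n$-algebra in $\Fil(\cD)$ is the same as a lax $\bE_n$-monoidal functor $\bZ^\op\to\cD$ \cite[\S2.2.6]{HA}. For a filtered spectrum $X$ we set
\[
F^q(X(k)):=F^{q-k}X,\qquad X\tw{n}:=X[2n](n),
\]
and $\tau\colon X(-1)\to X$ is the map given by the transition maps. We write $|X|$ for the colimit, and $cY$ for the constant filtration on $Y$. Mapping spectra are denoted by $\map$ and mapping spaces by $\Map$.

\section{Preliminaries}

\subsection{The perfect even filtration}

\begin{recollection}[\cite{Pst}]\label{rec:pev}
Let $R$ be an $\bE_\infty$-ring. The \emph{perfect even} $R$-modules are generated by the $\Sigma^{2n}R$ under extensions and retracts. They form a site on which an additive presheaf of spectra is a sheaf exactly when it takes cofibre sequences of perfect even modules to fibre sequences. In particular, colimits of additive sheaves are computed pointwise. Sheafification is t-exact. An $R$-module $M$ defines a sheaf $Y(M):=\map_R(-,M)$, and its perfect even filtration is
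\[
F^q\fil_R(M):=(\tau_{\ge 2q}Y(M))(R).
\]
We use the following properties.
\begin{enumerate}
\item The assignment $(R,M)\mapsto(\fil_R(R),\fil_R(M))$ is a lax symmetric monoidal functor on pairs of a ring and a module, compatibly with the natural map $\fil_R(M)\to cM$. It preserves filtered colimits in $M$.
\item If $\pi_*R$ or $\pi_*M$ is even, then $\fil_R(M)\simeq\tau_{\ge2*}M$.
\item If $M$ is perfect even, then the odd homotopy sheaves of $Y(M)$ vanish.
\item Suppose that $R\to R'$ is a map of $\bE_\infty$-rings such that $R'$ and $\cofib(R\to R')$ are filtered colimits of perfect even modules, and let $R'^\bullet$ be its \v{C}ech nerve. Then $\fil_R(M)\to\Tot\fil_{R'^\bullet}(R'^\bullet\otimes_RM)$ is an equivalence on associated graded objects.
\end{enumerate}
\end{recollection}

\begin{lemma}\label{lem:pev}
Let $M$ be an $R$-module.
\begin{enumerate}
\item The cofibre of $F^q\fil_R(M)\to M$ lies in $\Sp_{\le 2q-1}$. In particular, $|\fil_R(M)|\simeq M$.
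\item The module $\fil_R(M)$ belongs to the subcategory generated under colimits and extensions by the $\fil_R(R)\tw{n}$, $n\in\bZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cofibre in (1) is $(\tau_{\le2q-1}Y(M))(R)$, which gives the bound.

By Recollection \ref{rec:pev}(3), $\fil_R$ preserves cofibre sequences whose first term is perfect even. Since $\fil_R(\Sigma^{2n}R)\simeq\fil_R(R)\tw{n}$, part (2) holds for perfect even $M$. In general, consider the $\infty$-category of maps $Q\to M$ with $Q$ perfect even. It has finite coproducts and so is sifted. By the Yoneda lemma, $\varinjlim_{Q}\Map_R(P,Q)\simeq\Map_R(P,M)$ for perfect even $P$. On connective spectra, $\Omega^\infty$ is conservative and preserves sifted colimits, so replacing $P$ by $\Sigma^{2q}P$ we obtain
\[
\varinjlim\nolimits_{Q}\tau_{\ge2q}\map_R(P,Q)\simeq\tau_{\ge2q}\map_R(P,M).
\]
Sheafifying and evaluating at $R$ gives $\varinjlim_Q\fil_R(Q)\simeq\fil_R(M)$.
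\end{proof}

\begin{notation}
We write $\nu:=\fil_{\bS}$ and $\Phi:=\fil_{\bS[\bT]}$, so that $\Ssyn=\nu(\bS)$ and $\Tev=\Phi(\bS[\bT])$. We set
\[
\Syn:=\Mod_{\Ssyn}(\Fil\Sp),\qquad \cC:=\Mod_{\Tev}(\Syn),
\]
and denote the forgetful functor by $U\colon\cC\to\Syn$.
\end{notation}

\begin{lemma}\label{lem:underlying}
\begin{enumerate}
\item If $X\in\SpT$ has $\MU_*X$ even, then the natural map $\nu X\to U\Phi(X)$ is an equivalence.
\item If $M$ is an $\MU$-module, then $\nu M\simeq\tau_{\ge2*}M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Recollection \ref{rec:pev}(4) to $\bS\to\MU$ and to its base change $\bS[\bT]\to\MU[\bT]$. In both cases the cosimplicial module is $\MU^{\otimes\bullet+1}\otimes X$, which has even homotopy, so both totalizations are $\Tot\tau_{\ge2*}(\MU^{\otimes\bullet+1}\otimes X)$. Hence the map in (1) is an equivalence on associated graded objects. It is also an equivalence on colimits, so its cofibre vanishes.

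For (2), a cofibre sequence of perfect even spectra splits after tensoring with $\MU$. The presheaves $\tau_{\ge2q}\map(-,M)$ are therefore already sheaves.
\end{proof}

\subsection{Connectivity of synthetic spectra}

\begin{recollection}
We equip $\Syn$ with the t-structure whose connective part is generated under colimits and extensions by the $\Ssyn\tw{n}$ (see \cite{Pst23} and \cite[\S2.1]{AR}). Then
\[
N\in\Syn_{\le m}\iff F^nN\in\Sp_{\le 2n+m}\text{ for all }n.
\]
Connective objects are closed under tensor products, and coconnective objects under filtered colimits. The twist $\tw{n}$ is t-exact, so the shift $(-1)=\tw{-1}[2]$ raises degrees by two. By Lemma \ref{lem:pev}, $\nu X\simeq\tau_{\ge0}cX$.
\end{recollection}

\begin{lemma}\label{lem:trunc}
\begin{enumerate}
\item For $1\le r<\infty$ we have $\Ssyn/\tau^r\simeq\tau_{\le2r-2}\Ssyn$, and $(\Ssyn/\tau^r)\otimes\bQ/\bZ$ also lies in $\Syn_{\le2r-2}$.
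\item If $N\in\Syn_{\ge m}$, then $F^nN\otimes\bQ$ is $(2n+m)$-connective.
\end{enumerate}
\end{lemma}

\begin{proof}
The fibre $\Ssyn(-r)$ of $\Ssyn\to\Ssyn/\tau^r$ is $2r$-connective. The spectrum $F^n(\Ssyn/\tau^r)$ is an extension of the spectra
\[
\gr^w\Ssyn\simeq\Tot(\pi_{2w}\MU^{\otimes\bullet+1})[2w],\qquad n\le w\le n+r-1.
\]
It thus lies in $\Sp_{\le2n+2r-2}$, and its homotopy group in degree $2n+2r-2$ embeds in that of $\MU$, so is torsion-free. This proves (1). Part (2) can be checked on generators, where it follows from $\Ssyn\otimes\bQ\simeq\nu\bQ\simeq\tau_{\ge2*}\bQ$.
\end{proof}

In particular, $\Ssyn/\tau^r$ is a commutative algebra, and for an $\bE_\infty$-ring $R$ so is $\nu R/\tau^r:=\nu R\otimes\Ssyn/\tau^r$.

\subsection{Modules over the even circle}

\begin{recollection}[{\cite[\S2.2]{AR}, \cite[\S2]{HM}, \cite[\S2]{Rak}}]\label{rec:circle}
The even circle is a bicommutative bialgebra in $\Syn$, with colimit the bialgebra $\bS[\bT]$. The comultiplication makes $\cC$ presentably symmetric monoidal in such a way that $U$ and the colimit functor $|-|\colon\cC\to\SpT$ are symmetric monoidal. The latter is localization at $\tau$, with right adjoint $c$. We regard synthetic spectra as objects of $\cC$ with trivial action. This defines a symmetric monoidal functor $\Syn\to\cC$, whose right adjoint $(-)^{\Tev}$ is therefore lax symmetric monoidal. Finally, there is a splitting
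\begin{equation}\label{eq:split}
U\Tev\simeq\Ssyn\oplus\Ssyn[1](1)
\end{equation}
whose first summand is the unit. One way to see it is to apply $\Phi$ to the cofibre sequence $\bS[\bT]\to\bS\to\bS^{\bC}$ and use Lemma \ref{lem:underlying}.
\end{recollection}

\begin{lemma}\label{lem:tower}
For $M,N\in\cC$, the spectrum $\map_\cC(M,N)$ is the limit of a tower which starts with $0$ and has successive fibres
\[
\map_{\Syn}(UM\tw{n},UN),\qquad n\ge0.
\]
If all of these are $k$-connective, or all are $k$-coconnective, then so is $\map_\cC(M,N)$.
\end{lemma}

\begin{proof}
Put $M_0:=M$, and let $M_{n+1}$ be the cofibre of the action map $\Tev\otimes UM_n\to M_n$ out of the free module. After applying $U$, the action map is split by the unit. Hence $UM_n\to UM_{n+1}$ is null, and $UM_{n+1}\simeq UM_n\tw{1}$ by (\ref{eq:split}). Thus $\varinjlim M_n=0$, and $M$ is the colimit of the fibres of $M\to M_n$. The graded pieces of this filtration are the free modules on $UM\tw{n}$, which gives the tower.

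Coconnectivity is preserved by limits. If the fibres are $k$-connective, then the maps in the tower are surjective on $\pi_k$, and the Milnor sequence shows that the limit is $k$-connective.
\end{proof}

\section{A monoidal variant of the equivariant even filtration}

In this section we prove Theorem \ref{thm:B}, starting with the counterexample.

\begin{theorem}\label{thm:counter}
The functor $\Phi\colon\SpT\to\cC$ admits no lax monoidal structure, even after passing to homotopy categories.
\end{theorem}

\begin{proof}
Suppose we are given a map $\Ssyn\to\Phi(\bS)$ and natural maps $\mu_{X,Y}\colon\Phi(X)\otimes\Phi(Y)\to\Phi(X\otimes Y)$ which satisfy the two unit axioms. Taking colimits, we obtain $u\colon\bS\to\bS$ and natural endomorphisms $m_{X,Y}$ of $X\otimes Y$. We write $A:=\bS[\bT]$ and study the effect of $m_{A,A}$ on integral homology.

The unit axioms say that $m_{\bS,A}\circ(u\otimes1)$ and $m_{A,\bS}\circ(1\otimes u)$ are the identity. So $m_{\bS,A}$ and $m_{A,\bS}$ induce automorphisms of $H_1(A)\cong\bZ$. The augmentation $A\to\bS$, applied in either variable, gives an isomorphism $H_1(A\otimes A)\cong H_1(A)\oplus H_1(A)$. By naturality, $m_{A,A}$ is an isomorphism on $H_1$.

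The diagonal action on $\bT\times\bT$ is free, so $A\otimes A\simeq A\oplus\Sigma A$ in $\SpT$. The projection $f\colon A\otimes A\to\Sigma A$ is surjective on $H_1$. Hence $f\circ m_{A,A}$ is non-zero on $H_1$.

On the other hand, by (\ref{eq:split}) a generator of $H_1(A)$ lifts to a class $d\in\pi_1F^1\Tev$. The classes $d\otimes1$ and $1\otimes d$ in $\pi_1F^1(\Tev\otimes\Tev)$ lift a basis of $H_1(A\otimes A)$, and $\Phi(f)\circ\mu_{A,A}$ takes them into $\pi_1F^1\Phi(\Sigma A)$. Since the homotopy sheaf $\pi_1Y(A)$ vanishes,
\[
\tau_{\ge2}Y(\Sigma A)\simeq\Sigma\tau_{\ge1}Y(A)\simeq\Sigma\tau_{\ge2}Y(A),
\]
and so $\pi_1F^1\Phi(\Sigma A)\cong\pi_0F^1\Tev$. The map from this group to $H_1(\Sigma A)\cong H_0(A)\cong\bZ$ is zero, because the ring map $A\to\bZ$ sends $F^1\Tev$ to $F^1\fil_{\bZ}(\bZ)=\tau_{\ge2}\bZ=0$. Hence $f\circ m_{A,A}$ is zero on $H_1$, a contradiction.
\end{proof}

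\begin{construction}
Let $\cC_{\ge0}:=U^{-1}(\Syn_{\ge0})$. This subcategory is presentable and closed under colimits and extensions, so it is the connective part of a t-structure on $\cC$ \cite[Proposition 1.4.4.11]{HA}. It contains the unit and is closed under tensor products. By Lemma \ref{lem:tower},
\begin{equation}\label{eq:coconn}
UN\in\Syn_{\le m}\ \Longrightarrow\ N\in\cC_{\le m}.
\end{equation}
We do not claim, and will not need, the converse.
\end{construction}

\begin{definition}
For $X\in\SpT$ we set $\Psi(X):=\tau_{\ge0}cX\in\cC$.
\end{definition}

In other words, $\Psi$ is right adjoint to the symmetric monoidal functor $|-|\colon\cC_{\ge0}\to\SpT$. It is therefore lax symmetric monoidal, and the counit $|\Psi(X)|\to X$ is a symmetric monoidal transformation.

\begin{theorem}\label{thm:Psi}
\begin{enumerate}
\item There are natural maps $s\colon\Phi(X)(-1)\to\Psi(X)$ and $j\colon\Psi(X)\to\Phi(X)$ with $js=\tau$.
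\item The functor $\Psi$ is fully faithful.
\item If $\MU_*X$ is even, then $j$ is an equivalence and $U\Psi(X)\simeq\nu X$.
\item The functor $\Psi$ is symmetric monoidal on the full subcategory of those $X$ whose underlying spectrum is perfect even.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:pev}(1) and (\ref{eq:coconn}), the cofibre of $\Phi(X)\to cX$ lies in $\cC_{\le-1}$. Hence $\Psi(X)\simeq\tau_{\ge0}\Phi(X)$, which defines $j$. By (\ref{eq:split}) the modules $\Tev\tw{n}$ are $(-1)$-connective, and by Lemma \ref{lem:pev}(2) so is $\Phi(X)$. It follows that $\Phi(X)(-1)$ is connective, so $\tau\colon\Phi(X)(-1)\to\Phi(X)$ factors uniquely through $j$. This proves (1).

The maps $s\circ j(-1)$ and $\tau$ from $\Psi(X)(-1)$ to $\Psi(X)$ agree after composition with $j$. Their source is connective, so they agree. Since $|\tau|$ is invertible, $|s|$ has both a left and a right inverse, and so $|j|$ is an equivalence. Thus the counit $|\Psi(X)|\to|\Phi(X)|\simeq X$ is an equivalence, which is (2).

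In the situation of (3), $U\Phi(X)\simeq\nu X$ by Lemma \ref{lem:underlying}. This is connective, so $j$ is an equivalence.

For (4), consider the class of $N\in\Syn$ such that $\cofib(N\to c|N|)\in\Syn_{\le-1}$. It contains $\Ssyn$ and is closed under extensions, retracts and the twists $\tw{n}$. If $X$ and $Y$ have perfect even underlying spectra, then $\nu X$ and $\nu Y$ are built from $\Ssyn$ by these operations, and hence so is $\nu X\otimes\nu Y\simeq U(\Psi(X)\otimes\Psi(Y))$. By (\ref{eq:coconn}), the map $\Psi(X)\otimes\Psi(Y)\to c(X\otimes Y)$ has connective source and $(-1)$-coconnective cofibre. It is therefore a connective cover; that is, $\Psi(X)\otimes\Psi(Y)\simeq\Psi(X\otimes Y)$. The same argument applies to the unit.
\end{proof}

\section{Monoidality of the synthetic Tate filtration}

\begin{notation}
By Theorem \ref{thm:Psi}(3), we can identify $\Lev^*=\Phi(L^*)$ with $\Psi(L^*)$. We write $\ell:=\Psi(L)$ and keep the name $a\colon\ell\to\Ssyn$ for the image of $a$. By Theorem \ref{thm:Psi}(4), $\ell$ is invertible, $\Lev^q\simeq\ell^{q}$, and the transition maps are $a\otimes\mathrm{id}$. Note that $U\ell^q\simeq\Ssyn\tw{-q}$.
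\end{notation}

We first check that monoidal structures on the filtration always come from algebra structures on $\Lev^*$.

\begin{lemma}\label{lem:yoneda}
Let $A$ be a commutative algebra in $\Syn$, let $\cD:=\Mod_A(\cC)$ and let $1\le n\le\infty$. The following are equivalent:
\begin{enumerate}
\item $A\otimes\Lev^*$ admits an $\bE_n$-algebra structure in $\Fil(\cD)$,
\item $F_T^*\colon\cD\to\Fil(\Mod_A(\Syn))$ can be made lax $\bE_n$-monoidal,
\item $F_T^*\colon\cD\to\Fil(\Syn)$ can be made lax $\bE_n$-monoidal.
\end{enumerate}
The same holds for $R\otimes L^*$ and the cellular Tate filtration on $\Mod_R(\SpT)$, for any $\bE_\infty$-ring $R$.
\end{lemma}

\begin{proof}
Tensoring with an $\bE_n$-algebra is lax $\bE_n$-monoidal and fixed points are lax symmetric monoidal, so (1) implies (2), which implies (3).

Assume (3), restrict to the small $\infty$-category $\cD^d$ of dualizable objects, and compose with the lax symmetric monoidal functor $\Map(\Ssyn,-)$. By the universal property of Day convolution, we get a lax $\bE_n$-monoidal functor
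\[
\bZ^\op\to\Fun(\cD^d,\mathcal{S}),\qquad q\mapsto\Map_\cD(A,\ell^q\otimes-).
\]
The functor $Y\mapsto\Map_\cD(A,Y\otimes_A-)$ from $\cD^d$ to $\Fun(\cD^d,\mathcal{S})$ is duality followed by the Yoneda embedding, so it is fully faithful and symmetric monoidal. Thus $q\mapsto A\otimes\ell^q$ is lax $\bE_n$-monoidal, which is (1). The proof in $\Mod_R(\SpT)$ is identical.
\end{proof}

\begin{theorem}\label{thm:E2}
For every $1\le n\le\infty$, the functors $\Psi$ and $|-|$ induce inverse equivalences between the spaces of $\bE_n$-algebra structures on $L^*\in\Fil(\SpT)$ and on $\Lev^*\in\Fil(\cC)$. Consequently, the synthetic Tate filtration $\cC\to\Fil(\Syn)$ is lax $\bE_2$-monoidal.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:Psi}, $\Psi$ and $|-|$ restrict to inverse symmetric monoidal equivalences between the full subcategories spanned by the $L^q$ and by the $\ell^q$. An $\bE_n$-algebra structure on either filtered object is a lax $\bE_n$-monoidal structure on a functor from $\bZ^\op$ into the corresponding subcategory, so the first claim follows. By \cite[Theorem 3.6]{AP}, $L^*$ admits an $\bE_2$-algebra structure in $\Fil(\SpT)$. We conclude by Lemma \ref{lem:yoneda}.
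\end{proof}

From now on we fix the $\bE_2$-structure on $L^*$ of \cite{AP}, and the corresponding one on $\Lev^*$.

\begin{proposition}\label{prop:colimit}
For $X\in\cC$ and $Y\in\SpT$, there are equivalences of lax $\bE_2$-monoidal functors
\[
F_T^0(X^{t\Tev})\simeq X^{\Tev},\qquad
\varinjlim\nolimits_qF_T^q(X^{t\Tev})\simeq X^{t\Tev},\qquad
F_T^*((cY)^{t\Tev})\simeq cF_T^*(Y^{t\bT}).
\]
\end{proposition}

\begin{proof}
The unit $\Ssyn\to\Lev^0$ is an equivalence of $\bE_2$-algebras, which gives the first equivalence.

The transformation $(-)^{\Tev}\to(-)^{t\Tev}$ is lax symmetric monoidal \cite[Proposition 2.4.10]{Rak}. Together with the unit of $\Lev^*$, it gives lax $\bE_2$-monoidal transformations
\[
\varinjlim\nolimits_q(\ell^q\otimes X)^{\Tev}\longrightarrow\varinjlim\nolimits_q(\ell^q\otimes X)^{t\Tev}\longleftarrow X^{t\Tev}.
\]
As in the proof of \cite[Proposition 6.16]{AP}, both are equivalences. Indeed, the fibre of the left one is a shift of the orbits of $(\varinjlim\ell^q)\otimes X=0$. For the right one, the cofibres of the transition maps of $\Lev^*\otimes X$ are induced modules, on which the Tate construction vanishes.

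Finally, $\Lev^*\otimes cY\simeq c(L^*\otimes Y)$ because $|\Lev^*|\simeq L^*$ as $\bE_2$-algebras. The symmetric monoidal functors $|-|$ and ``trivial action'' commute, and passing to right adjoints gives $(c-)^{\Tev}\simeq c((-)^{h\bT})$.
\end{proof}

\section{The Tate filtration with coefficients}

In this section we prove Theorem \ref{thm:C}. We first construct the commutative structures, and then obstruct all the others.

\subsection{Commutativity modulo powers of \texorpdfstring{$\tau$}{tau}}

For finite $r$ we write $\Lambda_r:=(\Ssyn/\tau^r)[1/r!]$, and we set $\Lambda_\infty:=\Ssyn\otimes\bQ$.

\begin{theorem}\label{thm:exist}
For each $1\le r\le\infty$, the filtered object $\Lambda_r\otimes\Lev^*$ admits the structure of a commutative algebra in $\Fil(\Mod_{\Lambda_r}(\cC))$.
\end{theorem}

\begin{construction}
Let $\FI$ be the category of finite sets and injections, symmetric monoidal under disjoint union. We write $\FI_{\ge q}$ and $\FI_{[q,n]}$ for the full subcategories given by the indicated bounds on cardinality, and $\underline{q}:=\{1,\dots,q\}$. The assignment $I\mapsto\bS^{-\bC^I}$ is a symmetric monoidal functor $\FI^\op\to\SpT$. Composing with $\Psi$, we obtain a symmetric monoidal functor
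\[
E\colon\FI^\op\to\cC_{\ge0},\qquad E(I)\simeq\ell^{\otimes I}.
\]
Left Kan extension along the cardinality functor $\FI^\op\to\bZ^\op$ is symmetric monoidal for Day convolution. It takes $E$ to a commutative algebra $B$ in $\Fil(\cC)$ with
\[
F^qB\simeq\varinjlim\nolimits_{I\in\FI_{\ge q}^\op}E(I),
\]
and the maps $E(I)\to F^{|I|}B$ form a symmetric monoidal transformation. For $q\ge0$, we let $Z_q$ be the cofibre of $\ell^q\simeq E(\underline{q})\to F^qB$.
\end{construction}

\begin{lemma}\label{lem:FI}
For $0\le q\le n$ and $1\le r<\infty$, the reduced homology of the classifying space of $\FI_{[q,n]}$ with coefficients in $\bZ[1/r!]$ vanishes in degrees less than $2r-1$.
\end{lemma}

\begin{proof}
The classifying space is the realization of the simplicial space whose $k$-simplices form the groupoid of chains $I_0\to\dots\to I_k$. Cardinality maps this simplicial space to the nerve of the poset $\{q,\dots,n\}$, which has contractible realization. The fibre over $m_0\le\dots\le m_k$ is
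\[
\mathrm{B}(\Sigma_{m_0}\times\Sigma_{m_1-m_0}\times\dots\times\Sigma_{m_k-m_{k-1}}).
\]
The reduced $p$-local homology of a symmetric group vanishes in degrees less than $2p-3$ \cite[Part I, \S4]{CLM}, and $2p-3\ge2r-1$ for $p>r$. Hence, after applying $\Sigma^\infty_+(-)[1/r!]$, our map of simplicial spaces has $(2r-1)$-connective fibre in each simplicial degree. The same is then true of its realization.
\end{proof}

\begin{lemma}\label{lem:Z}
For each $1\le r<\infty$, the object $Z_q[1/r!]$ is $(2r-1)$-connective. Moreover, $Z_q\otimes\bQ=0$.
\end{lemma}

\begin{proof}
The second statement follows from the first by Lemma \ref{lem:trunc}(2). For a functor $G\colon\FI_{\ge q}^\op\to\Syn$, put $Z(G):=\cofib(G(\underline{q})\to\varinjlim G)$. This construction preserves colimits and connectivity. We must show that $Z(G)$ is $(2r-1)$-connective for $G:=UE[1/r!]$. As $G$ is pointwise connective, its Postnikov tower reduces us to the same statement for the functors $\pi_jG$ with $0\le j\le2r-2$. These take values in the heart.

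By Theorem \ref{thm:Psi}(3), $UE(I)\simeq\nu(\bS^{-\bC^I})$ naturally in $I$. On underlying spectra, a bijection induces a map of spheres of degree one, and an injection which is not bijective induces a null map. Therefore $\pi_jG$ is a direct sum of functors $N_{=n}$ for $n\ge q$. Here $N$ is an object of the heart on which $r!$ is invertible, and $N_{=n}$ is constant at $N$ on sets of cardinality $n$ and zero elsewhere.

Let $N_{\le n}$ be constant at $N$ on $\FI_{[q,n]}^\op$ and zero on larger sets. Then $N_{=n}$ is the cofibre of $N_{\le n-1}\to N_{\le n}$, where $N_{\le q-1}=0$. The functor $N_{\le n}$ is left Kan extended from $\FI_{[q,n]}^\op$. Hence $Z(N_{\le n})$ is the tensor product of $N$ with the reduced suspension spectrum of the classifying space of $\FI_{[q,n]}$. This is $(2r-1)$-connective by Lemma \ref{lem:FI}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
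Define an endofunctor $P$ of $\cC_{\ge0}$ by $P(X):=\tau_{\le2r-2}(X[1/r!])$ if $r$ is finite, and by $P(X):=X\otimes\bQ$ if $r=\infty$. It is lax symmetric monoidal, as the t-structure is compatible with the tensor product. By Lemma \ref{lem:trunc}(1) and (\ref{eq:coconn}), $P$ takes the unit to the commutative algebra $\Lambda_r$, and $P(\ell^q)\simeq\Lambda_r\otimes\ell^q$.

We claim that $P(\ell^q)\to P(F^qB)$ is an equivalence for $q\ge0$. For $r=\infty$ this is Lemma \ref{lem:Z}. Let $r$ be finite, and write $Z:=Z_q[1/r!]$ and $N:=P(\ell^q)$. Since $Z$ is $(2r-1)$-connective, the map is an isomorphism on homotopy objects in degrees less than $2r-2$ and an epimorphism in degree $2r-2$. So it is enough to find a retraction. For this it suffices to extend $\ell^q[1/r!]\to N$ over $F^qB[1/r!]$, and the obstruction lies in $\pi_0\map_\cC(Z,N[1])$. As $Z\otimes\bQ=0$, we have
\[
\pi_0\map_\cC(Z,N[1])\cong\pi_0\map_\cC(Z,N\otimes\bQ/\bZ).
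\]
This group vanishes, since $N\otimes\bQ/\bZ\in\cC_{\le2r-2}$ by Lemma \ref{lem:trunc}(1) and (\ref{eq:coconn}). The claim follows.

Applying $P$ levelwise to $B$, we obtain a commutative algebra $B'$ in $\Fil(\Mod_{\Lambda_r}(\cC))$ with $F^qB'\simeq\Lambda_r\otimes\ell^q$ for $q\ge0$. Under these identifications $F^1B'\to F^0B'$ is $a$, and the multiplication maps $\ell\otimes F^qB'\to F^{q+1}B'$ are equivalences for $q\ge0$.

It remains to correct the negative degrees, which we do by a localization as in the proof of \cite[Theorem 3.6]{AP}. Let $J\in\Fil(\cC)$ be the invertible object freely generated by $\ell$ in filtration degree one, and let $\alpha\colon J\to B'$ be the evident map. The $B'$-modules on which $\alpha$ acts invertibly form a localization compatible with the tensor product. Consider
\[
B'':=\varinjlim\,(B'\to J^{-1}\otimes B'\to J^{-2}\otimes B'\to\cdots).
\]
The cofibre $B'/\alpha$ vanishes in positive filtration degrees, so $\alpha$ acts invertibly on $B''$, and $B'\to B''$ is an equivalence in non-negative degrees. The cofibre of $B'\to B''$ is built from twists of $B'/\alpha$, and so has no non-zero maps to local modules. Hence $B''$ is the localization of $B'$, and is a commutative algebra.

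Now $F^0B''\simeq\Lambda_r$, multiplication gives $\ell\otimes F^qB''\simeq F^{q+1}B''$ for all $q\in\bZ$, and under these equivalences the transition maps are $a\otimes\mathrm{id}$. Since $\bZ^\op$ is freely generated by the arrows $q+1\to q$, we conclude that $B''\simeq\Lambda_r\otimes\Lev^*$ as filtered objects.
\end{proof}

\subsection{The obstruction}

We fix a prime $p$, and write $K:=\bE_3(p)_{h\Sigma_p}$ for the space of unordered configurations of $p$ points in $\mathbf{R}^3$. Let $\rho=\bC\oplus\bar\rho$ be the complex vector bundle on $K$ associated to the permutation representation.

\begin{recollection}\label{rec:conf}
The space $K$ is equivalent to a finite CW-complex of dimension $2p-2$ \cite{BZ}. The map $K\to\mathrm{B}\Sigma_p$ is an isomorphism on mod $p$ cohomology in degrees at most $2p-2$. For odd $p$ this is a theorem of F.~Cohen \cite[Part III, \S5]{CLM}, and for $p=2$ we have $K\simeq\mathbf{RP}^2$. The reduced cohomology in this range has one class in each of the degrees $2p-3$ and $2p-2$, and they are connected by the Bockstein. Hence
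\[
\Sigma^\infty K_{(p)}\simeq\Sigma^{2p-3}\bS/p.
\]
The mod $p$ Euler class of $\bar\rho$ is non-zero on $\mathrm{B}\Sigma_p$, since it restricts to $(p-1)!\,z^{p-1}$ for a generator $z\in H^2(\mathrm{B}C_p;\mathbf{F}_p)$. It is therefore non-zero on $K$.
\end{recollection}

\begin{lemma}\label{lem:euler}
Let $R$ be an $\bE_\infty$-ring and $M:=R\otimes\MU$. If the Euler class $e(\bar\rho)\in M^{2p-2}(K)$ vanishes, then $p$ is invertible in $\pi_0R$.
\end{lemma}

\begin{proof}
The top cell of the Moore spectrum gives an injection
\[
\pi_0(M_{(p)})/p\to M_{(p)}^{2p-2}(K),
\]
which for $M=\MU$ is an isomorphism $\bZ/p\cong\MU_{(p)}^{2p-2}(K)$. The $\MU$-Euler class is non-zero there, because its image in mod $p$ cohomology is non-zero. By naturality, $e(\bar\rho)$ is the image of a unit of $\pi_0(M_{(p)})/p$. If it vanishes, then $M/p=0$, so the ring spectrum $R\otimes\mathrm{End}(\bS/p)$ has trivial $\MU$-homology. By the nilpotence theorem \cite{DHS}, elements of a ring spectrum with trivial $\MU$-Hurewicz image are nilpotent, so this ring spectrum is zero. Hence $R/p=0$.
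\end{proof}

\begin{theorem}\label{thm:obstruct}
Let $R$ be an $\bE_\infty$-ring and let $p\le r\le\infty$. Suppose that either $(\nu R/\tau^r)\otimes\Lev^*$ is an $\bE_3$-algebra in $\Fil(\Mod_{\nu R/\tau^r}(\cC))$, or $R\otimes L^*$ is an $\bE_3$-algebra in $\Fil(\Mod_R(\SpT))$. Then $p$ is invertible in $\pi_0R$.
\end{theorem}

\begin{proof}
We begin with the first case. Let $M:=R\otimes\MU$ and $A:=\nu M/\tau^r$. By base change, $A\otimes\Lev^*$ is an $\bE_3$-algebra in $\Fil(\Mod_A(\cC))$. For $X\in\cC$ we write $D(X):=\bE_3(p)_+\otimes_{h\Sigma_p}X^{\otimes p}$, and we let $\varepsilon$ be the composite
\[
D(\ell)\xrightarrow{D(a)}D(\Ssyn)\simeq K_+\otimes\Ssyn\to\Ssyn.
\]

\emph{Step 1: a factorization over $A$.} In filtration degree zero, the unit and the multiplication of the algebra are elements $u$ and $m$ of the commutative ring $\pi_0\map_{\Mod_A(\cC)}(A,A)$, and $mu=1$. This ring acts on the whole filtered object. After rescaling by $u$, we may therefore assume that the degree zero part is $A$ with its standard $\bE_3$-algebra structure. The operations of arity $p$ give a commutative square
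\[
\begin{tikzcd}
A\otimes D(\ell)\ar[r]\ar[d,"D(a)"']&A\otimes\ell^p\ar[d,"a^p"]\\
A\otimes D(\Ssyn)\ar[r]&A.
\end{tikzcd}
\]
Thus the composite of $\varepsilon$ with $\Ssyn\to A$ factors through $a^p\colon A\otimes\ell^p\to A$.

\emph{Step 2: removing the truncation.} We claim that the same factorization exists with $\nu M$ in place of $A$. There is nothing to do if $r=\infty$. Otherwise, by Lemma \ref{lem:underlying}(2), for each $i\in\bZ$ the spectrum
\[
\map_\Syn(\Ssyn\tw{i},\nu M(-r))\simeq\Sigma^{-2i}\tau_{\ge2i+2r}M
\]
is $2r$-connective. By Lemma \ref{lem:tower}, so is $\map_\cC(\ell^p,\nu M(-r)\otimes\ell^j)$ for each $j$. Since $D(\ell)$ is a colimit of copies of $\ell^p$ indexed by the $(2p-2)$-dimensional complex $K$, the spectrum $\map_\cC(D(\ell),\nu M(-r)\otimes\ell^j)$ is $(2r-2p+2)$-connective. As $p\le r$, it follows that
\[
\pi_0\map_\cC(D(\ell),\nu M\otimes\ell^j)\to\pi_0\map_\cC(D(\ell),A\otimes\ell^j)
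\]
is a bijection. Using this for $j=p$ and $j=0$ proves the claim.

\emph{Step 3: the Euler class.} Applying $|-|$, we find that the map $D(L)\to\bS\to M$ in $\SpT$ factors through $a^p\colon M\otimes L^p\to M$. In the second case of the theorem, Step 1 carried out in $\SpT$ gives this directly.

Let $\lambda$ be the line bundle on $\mathrm{B}\bT\simeq\mathbf{CP}^\infty$ associated to $\bC$. The map $D(L)\to M$ corresponds to the map $\bS^{-\rho\otimes\lambda}\to\bS\to M$ of local systems on $K\times\mathbf{CP}^\infty$ induced by the zero section. Under the Thom isomorphism, this is the Euler class $e(\rho\otimes\lambda)$. Over $\mathbf{CP}^1$ the bundle $\lambda^{\oplus p}$ has a nowhere vanishing section, so $a^p$ is null there. Therefore $e(\rho\otimes\lambda)$ vanishes in
\[
M^*(K\times\mathbf{CP}^1)\cong M^*(K)[t]/t^2,\qquad t=e(\lambda).
\]
But in this ring $e(\rho\otimes\lambda)=t\cdot e(\bar\rho\otimes\lambda)=t\cdot e(\bar\rho)$, because $e(\bar\rho\otimes\lambda)\equiv e(\bar\rho)$ modulo $t$. Hence $e(\bar\rho)=0$, and Lemma \ref{lem:euler} applies.
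\end{proof}

\begin{theorem}\label{thm:range}
Let $R$ be an $\bE_\infty$-ring, let $1\le r\le\infty$ and let $3\le n\le\infty$. The synthetic Tate filtration on $\Mod_{\nu R/\tau^r}(\cC)$ can be made lax $\bE_n$-monoidal if and only if every prime $p\le r$ is invertible in $\pi_0R$. The cellular Tate filtration on $\Mod_R(\SpT)$ can be made lax $\bE_n$-monoidal if and only if $R$ is rational.
\end{theorem}

\begin{proof}
The conditions are necessary by Lemma \ref{lem:yoneda} and Theorem \ref{thm:obstruct}. Conversely, if the primes $p\le r$ are invertible in $\pi_0R\cong\pi_0F^0\nu R$, then $\nu R/\tau^r$ is a commutative $\Lambda_r$-algebra, and we base change the structure of Theorem \ref{thm:exist}. Applying $|-|$ in the case $r=\infty$ makes $\bQ\otimes L^*$ into a commutative algebra. This recovers the result of Bals and gives the last implication.
\end{proof}

\begin{remark}
No compatibility with the multiplication on the fixed points or on the associated graded is assumed in Theorem \ref{thm:range}. We do not classify the $\bE_2$-structures, and we do not give a criterion for an arbitrary commutative algebra in $\Syn$ as coefficients.
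\end{remark}

\section{Multiplicativity of the HKR comparison}

In this section $k$ is a classical commutative ring and $A$ is an animated $k$-algebra.

\begin{recollection}[{\cite[\S7]{AP}}]
For a finitely generated polynomial $k$-algebra, the Bhatt--Lurie bifiltration $F_{\mathrm{BL}}^*F_T^*\HP(A/k)$ is the tower of Beilinson connective covers of $F_T^*(\HH(A/k)^{t\bT})$. It is extended to all $A$ by sifted colimits, in objects complete for the Tate filtration. It inherits an $\bE_2$-algebra structure from $L^*$.

Raksit's $\HH_{\mathrm{fil}}(A/k)$ is a commutative algebra in modules over the filtered circle $\tau_{\ge*}\bZ[\bT]\simeq\nu\bZ\otimes\Tev$, and hence in $\Mod_{\nu k}(\cC)$. We write $F_T^*F^*_{\mathrm{Rak}}\HP(A/k)$ for its synthetic Tate filtration, which is an $\bE_2$-algebra by Theorem \ref{thm:E2}. The two bifiltered objects are equivalent by \cite[Proposition 7.14]{AP}.
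\end{recollection}

\begin{theorem}\label{thm:HKR}
There is an equivalence of $\bE_2$-algebras in bifiltered $k$-modules
\[
F_{\mathrm{BL}}^*F_T^*\HP(A/k)\simeq F_T^*F^*_{\mathrm{Rak}}\HP(A/k),
\]
natural in $A$, which exchanges the two filtrations. In particular, the $\bE_2$-structures on the Bhatt--Lurie HKR filtrations of $\mathrm{HC}^-(A/k)$ and $\HP(A/k)$ refine to the $\bE_\infty$-structures on Raksit's filtrations.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:colimit}, the algebra map $\HH_{\mathrm{fil}}(A/k)\to c\,\HH(A/k)$ induces a natural map of $\bE_2$-algebras
\[
F_T^*F^*_{\mathrm{Rak}}\HP(A/k)\to cF_T^*(\HH(A/k)^{t\bT}).
\]
For polynomial $A$, this map identifies $F_T^*F^s_{\mathrm{Rak}}\HP(A/k)$ with the Beilinson $s$-connective cover of $F_T^*(\HH(A/k)^{t\bT})$ \cite[Lemma 7.13]{AP}. The bifiltered objects whose $s$-th term is Beilinson $s$-connective for all $s$ form a coreflective symmetric monoidal subcategory. The map therefore lifts uniquely to an equivalence of $\bE_2$-algebras onto the coreflection of its target, which is $F_{\mathrm{BL}}^*F_T^*\HP(A/k)$.

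Both sides preserve sifted colimits in $A$ as functors into Tate-complete objects. For the Bhatt--Lurie side this holds by definition. The other side is Tate-complete, and its $q$-th Tate graded piece is $\HH_{\mathrm{fil}}(A/k)\tw{-q}$ \cite[Proposition 6.14, Lemma 7.12]{AP}, which preserves sifted colimits. Sifted colimits of $\bE_2$-algebras are computed on underlying objects, so the equivalence extends to all animated $A$. The last statement follows from Proposition \ref{prop:colimit}, by passing to Tate degree zero and to the colimit.
\end{proof}

\end{document}
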